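\documentclass[twoside,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\EE}{\mathfrak E}
\newcommand{\OO}{\mathfrak O}
\newcommand{\LXX}{\mathrm L\XX}
\newcommand{\IXX}{\Lambda\XX}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
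\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\hid}{\mathrm{hid}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator*{\colim}{colim}

\title{Chain level string topology for separated stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We construct string topology at the chain level for differentiable stacks. For every oriented differentiable stack with proper diagonal, and over every commutative ring, the chains on the free loop stack form the closed sector of an open-closed topological conformal field theory with positive boundary. This theory extends from surfaces to cobordisms of graphs. The same holds for hidden loops, and the map from hidden loops to free loops is a morphism of field theories. We prove that the theory has units exactly when the stack is a compact orbifold whose stabilizers have invertible order. The main tool is a theorem saying that graph cobordisms are generated, with all their coherences, by forests. The examples include gerbes which are not global quotients, and the method also applies to Gorenstein spaces over any field.
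\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Behrend, Ginot, Noohi and Xu~\cite{BGNX} extended the string topology of Chas and Sullivan~\cite{CS} from manifolds to stacks. Their main theorem \cite[\S14]{BGNX} concerns a stack $\XX$ of dimension $d$ whose diagonal is oriented and \emph{normally nonsingular}. It says that the homology of the free loop stack $\LXX$, with coefficients in a field, is a $d$-dimensional homological conformal field theory with positive closed boundaries. This theory induces their BV and Frobenius structures.

Several questions remain after this theorem. It gives no structure on chains, and none for open strings. As its authors point out, the proof does not apply to the inertia stack $\IXX$, the stack of hidden loops. The hypothesis on the diagonal is global: it asks for an embedding of $\XX$ in a vector bundle over $\XX\times\XX$, and some compact stacks have none (Example~\ref{E:gerbe}). Finally, the theorem does not say when the loop product has a unit.

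The aim of this paper is to settle these questions for differentiable stacks. Let $k$ be a commutative ring and let $\XX$ be a $k$-oriented differentiable stack which is \emph{separated}, that is, whose diagonal is proper. Consider cospans $A\to W\leftarrow B$ of finite aspherical complexes in which $W$ is obtained from $A$ by attaching edges. They form a space $\Cob^+(A,B)$, which carries a determinant local system $\lambda$. In Theorem~\ref{T:main} we construct operations
\begin{equation}\label{eq:ops}
C_\bullet\big(\Cob^+(A,B);\lambda\big)\otimes C_\bullet\big(\Map(A,\XX)\big)\longrightarrow C_\bullet\big(\Map(B,\XX)\big)
\end{equation}
which assemble into a symmetric monoidal functor of $\infty$-categories. Restricting to surfaces gives an open-closed topological conformal field theory with values $C_\bullet(\LXX)$ and $C_\bullet(\XX)$. There is a second such theory with $\IXX$ in place of $\LXX$, and $\IXX\to\LXX$ is a morphism between the two. In Theorem~\ref{T:unit} we show that units exist if and only if $\XX$ is a compact orbifold whose stabilizers have order invertible in $k$. Separatedness cannot be dropped, since without it even the Gysin map of the diagonal may fail to exist (Example~\ref{E:nonsep}).

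There are two difficulties. The first is to obtain Gysin maps without tubular neighborhoods, and to make them coherent. In Sections~\ref{S:biv} and~\ref{S:stacks} we define bivariant classes as natural transformations and compute them by Verdier duality. For an iterated diagonal of $\XX$, the space of classes of the relevant degree is discrete, so coherence is automatic. This handles the attachment of a forest.

The second difficulty is that families of cobordisms cannot be presented by forests alone. For a closed manifold one attaches an arbitrary graph by using the fundamental class at each vertex and the diagonal at each edge. A stack usually has no fundamental class. In Section~\ref{S:graphs} we prove that none is needed: every coherent system of operations for forests extends uniquely to all graph cobordisms (Theorem~\ref{T:forests}). Section~\ref{S:TFT} combines these results, and Section~\ref{S:examples} gives examples.

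Cobordisms of graphs were introduced by Hepworth and Lahtinen~\cite{HL}. Extending work of Chataur and Menichi~\cite{CM}, they built a homological field theory for the classifying space of a compact Lie group in characteristic two. Their theory also has a closed counit, which cannot exist for $d>0$ (Remark~\ref{R:counit}). For closed manifolds, open-closed operations go back to Godin~\cite{Go}. The work closest to ours is that of Bianchi~\cite{Bi}; see also~\cite{BZ}. He constructs a chain level graph field theory for Poincar\'e duality spaces, over any $E_\infty$-ring. His construction uses the fundamental class, so it does not cover open manifolds, classifying stacks, or orbifolds with integer coefficients. We take two ideas from it. One is to obtain graph cobordisms by localizing a category of presentations. The other is to control presentations by the outer space of Guirardel and Levitt~\cite{GL}.

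We close with the limits of our results. The coefficients are ordinary rings: over a ring spectrum the discreteness argument fails, and we leave that case open. We do not treat the non-differentiable stacks allowed in~\cite{BGNX}, nor brane operations. We identify our product, coproduct and BV operator with those of~\cite{BGNX}, but we do not compare the higher operations with earlier constructions.

\subsection*{Conventions}
\addcontentsline{toc}{subsection}{Conventions}

\subsubsection*{Stacks}
Manifolds are Hausdorff and second countable. A separated differentiable stack $\XX$ is the quotient of a proper Lie groupoid $U_1\rightrightarrows U_0$. Its dimension $d=2\dim U_0-\dim U_1$ is assumed constant. The tensor product of the orientation systems of $TU_0$ and of the Lie algebroid descends to a local system $\ori_\XX$ of $k$-modules. A \emph{$k$-orientation} of $\XX$ is a trivialization of $\ori_\XX$.

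\subsubsection*{Categories}
We use $\infty$-categories as in~\cite{HTT,HA}. Limits and colimits of spaces are homotopy limits and colimits, and $|\cC|$ is the classifying space of $\cC$. The ring $k$ is nonzero and $D(k)$ is its derived $\infty$-category. If $Y$ is an object of an $\infty$-category with finite limits and $A$ is a finite complex, $Y^A$ is the limit of the constant diagram on $A$.

\subsubsection*{Determinants}
A \emph{graded line} is an infinite cyclic group placed in one degree. Graded lines are tensored with the Koszul sign rule. For a map $A\to W$ of finite complexes we put
$$\lambda(W,A)=\big(\det C_\bullet(W,A;\mathbb Z)\big)^{\otimes d},$$
as in~\cite{Co,Go}. This is a graded line of degree $d\chi(W,A)$. It is invariant under pushouts, and multiplicative under composition and disjoint union.

\subsubsection*{The two cases}
We treat a \emph{positive case} and a \emph{unital case} together. A map $A\to W$ is \emph{admissible} if, up to homotopy, $W$ is obtained from $A$ by attaching finitely many cells of dimension at most one. In the positive case we also require $\pi_0A\to\pi_0W$ to be onto. Thus the admissible maps of finite sets are the surjections in the positive case, and all maps in the unital case.

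\section{Bivariant theory and Gysin maps}\label{S:biv}

In this section $\cV$ is an $\infty$-category with finite limits, $\cD$ is a presentably symmetric monoidal $k$-linear stable $\infty$-category, and $F\colon(\cV,\times)\to\cD$ is a symmetric monoidal functor.

\subsection{Bivariant classes}

We use a chain level form of the operational classes of Fulton and MacPherson~\cite{FM}. Let $f\colon Y\to Z=Z_1\times\dots\times Z_r$ be a morphism of $\cV$. We write $\bB(f;Z_1,\dots,Z_r)\in D(k)$ for the complex of transformations
$$F(T)\longrightarrow F(T\times_ZY),\qquad T=T_1\times\dots\times T_r,$$
which are natural in the variables $T_i\in\cV_{/Z_i}$. We put $\bB(f)=\bB(f;Z)$ and denote its cohomology by $H^\bullet(f)$. Evaluating on products gives a \emph{restriction} map
\begin{equation}\label{eq:res}
\bB(f)\longrightarrow\bB(f;Z_1,\dots,Z_r).
\end{equation}
A class in $H^\bullet(f)$ can be pulled back along any $Z'\to Z$. Classes for $Y\to Z$ and $Y'\to Y$ compose to a class for $Y'\to Z$, and composition commutes with pullback.

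\subsection{Oriented objects}

Fix $\XX\in\cV$, with diagonal $\Delta$. For a map $\pi\colon P\to Q$ of finite sets, $\bB(\pi)$ and $H^\bullet(\pi)$ refer to the morphism $\XX^Q\to\XX^P$.

\begin{defn}\label{D:oriented}
An {\bf orientation} of dimension $d$ of $\XX$ is a class $\theta\in H^d(\Delta)$ with the following properties.
\begin{itemize}
\item[(O1)] For every surjection $\pi\colon P\to Q$ we have $H^i(\pi)=0$ for $i<d(|P|-|Q|)$. For every decomposition $P=P_1\sqcup\dots\sqcup P_r$, with $r\ge0$ and empty parts allowed, the restriction $\bB(\pi)\to\bB(\pi;\XX^{P_1},\dots,\XX^{P_r})$ is an equivalence.
\item[(O2)] For every finite set $P$, the pullback of $\theta$ to $\XX^2\times\XX^P$ restricts to the class $\theta\otimes\id$ of $\bB(\Delta\times\id;\XX^2,\XX^P)$.
\item[(O3)] The flip of $\XX^2$ takes $\theta$ to $(-1)^d\theta$.
\end{itemize}
A {\bf fundamental class} is a map $u\colon\mathbf 1[d]\to F(\XX)$ with $\theta\circ(\id\otimes u)=1$ in $H^0(\id_\XX)$. In the unital case we assume that $u$ is given and that (O1) holds for all maps $\pi$.
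\end{defn}

\begin{lem}\label{L:classes}
For admissible maps $\pi\colon P\to Q$ there are homotopy classes $\theta_\pi\colon\lambda(Q,P)\to\bB(\pi)$, extending $\theta$ and $u$, which are compatible with identities, composition and homotopy pushouts of finite sets. Moreover $\theta_{\pi\sqcup\pi'}$ restricts to $\theta_\pi\otimes\theta_{\pi'}$.
\end{lem}

\begin{proof}
A \emph{move} on a finite set is the identification of an ordered pair $a\ne b$ of its points or, in the unital case, the addition of a point. To an identification we assign the pullback $\theta_{ab}$ of $\theta$ along the projection to the factors $a,b$. To an addition we assign $\id\otimes u$. Up to homotopy a move attaches one oriented cell, so its line $\lambda$ has a preferred generator. Write $\pi$ as a word in moves, and let $\theta_\pi$ send the product of the generators to the composite of the classes. The following operations on words do not change $\theta_\pi$.

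(a) \emph{Reversing an identification.} The generator and the class both change by $(-1)^d$, by (O3).

(b) \emph{Exchanging two consecutive moves}, when the second does not involve a point added by the first. The generator changes by $(-1)^d$. The two composites are pulled back from the case of two moves on disjoint sets. There they restrict, by (O2), to $(\alpha\otimes\id)(\id\otimes\beta)$ and $(\id\otimes\beta)(\alpha\otimes\id)$, with $\alpha,\beta$ of degree $\pm d$. By (O1) they differ by $(-1)^d$.

(c) \emph{Deleting an addition which is followed by the identification of the new point with an old one.} The classes cancel by the definition of $u$. The generator changes by a sign depending only on $d$, which we absorb in $u$.

We check that any two words for $\pi$ are related by these operations. Suppose first that there are no additions, and let $a\ne b$ lie in one fibre of $\pi$. By (a), the move which merges the images of $a$ and $b$ may be written $\theta_{ab}$. By (b) it can be brought to the front, and we conclude by induction on $|P|$. In general, bring all additions to the front. If an added point has the same image in $Q$ as another point, make its addition the last addition and their identification the first identification, and apply (c). The remaining added points correspond to $Q\setminus\pi(P)$, and the first case applies.

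Words can be concatenated, and a homotopy pushout of finite sets takes words to words. This gives the compatibilities. The last assertion follows from (O2).
\end{proof}

\section{Separated differentiable stacks}\label{S:stacks}

\subsection{Chains and homotopy types}

Let $\mathcal L$ be the site of second countable locally compact Hausdorff spaces, with open covers. Let $\cV$ be the $\infty$-topos of sheaves of spaces on $\mathcal L$. A topological stack defines an object of $\cV$, compatibly with fibre products. A homotopy type defines a constant sheaf. Every $T\in\mathcal L$ is the colimit in $\cV$ of its compact subsets, so the compact spaces are dense in $\cV$.

The fibre products on which Gysin maps take values may be wild spaces, and singular chains are not suitable for them. We use formal duals of sheaf cochains instead. Let $D(k)^{\omega_1}$ consist of the $\omega_1$-compact complexes, and put
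$$\cD=\mathrm{Ind}\big((D(k)^{\omega_1})^{\op}\big).$$
Duality of perfect complexes extends to a fully faithful symmetric monoidal functor $D(k)\to\cD$ which preserves colimits. For compact $T\in\mathcal L$, let $F(T)$ be the sheaf cohomology complex $C^\bullet(T;k)$, viewed in the opposite category. For general $T\in\mathcal L$, take the colimit over compact subsets. This functor is a cosheaf, because it satisfies Mayer--Vietoris and preserves directed unions of open sets. It is symmetric monoidal by the K\"unneth formula for compact spaces. Hence it extends to a symmetric monoidal functor
$$F\colon\cV\longrightarrow\cD$$
which preserves colimits. On constant sheaves $F$ is the singular chain functor $C_\bullet$.

Let $\cV_0\subset\cV$ be generated under colimits by the contractible locally compact polyhedra. Taking \v Cech nerves of open covers shows that $\cV_0$ contains all locally polyhedral spaces. So it contains the quotient of any groupoid whose nerve is locally polyhedral, and in particular every differentiable stack.

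\begin{lem}\label{L:shape}
Every $T\in\cV_0$ has a universal map $T\to\Pi T$ to a constant sheaf, and $F(T)\simeq C_\bullet(\Pi T)$. For the quotient of a groupoid as above, $\Pi T$ is the classifying space. Given $T\to Y\leftarrow Y'$ with $Y,Y'$ constant, the sheaf $T\times_YY'$ lies in $\cV_0$ and
$$\Pi(T\times_YY')\simeq\Pi T\times_YY'.$$
\end{lem}

\begin{proof}
Let $K$ be a contractible polyhedron. The sections over $K$ of the constant sheaf $Y$ form the space $Y$ \cite[\S7.1]{HTT}. Thus $\Pi K$ is a point. Also $F(K)=k$, and $K\times_YY'$ is the product of $K$ with a fibre of $Y'\to Y$. This proves the lemma for $K$. The assertions pass to colimits, because colimits are universal in $\cV$ and in spaces.
\end{proof}

\subsection{Free and hidden mapping stacks}

Let $\XX$ be a separated differentiable stack and $X=\Pi\XX$. For a finite complex $A$, the mapping stack $\Map(A,\XX)$ has the weak homotopy type of $X^A$ \cite{No}. We call the limit $\XX^A\in\cV$ the {\bf hidden mapping stack}. For connected $A$ it classifies a point $x$ of $\XX$ together with a homomorphism $\pi_1A\to\mathrm{Aut}(x)$. In particular $\XX^{S^1}=\IXX$.

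By the linearization theorem~\cite{CrSt}, every point of $\XX$ is the origin of an open substack $[V/G]$, where $V$ is a representation of a compact Lie group $G$.

\begin{lem}\label{L:hidden}
For every finite complex $A$, the stack $\XX^A$ lies in $\cV_0$, and $F(\XX^A)$ is its singular chain complex.
\end{lem}

\begin{proof}
We may assume that $A$ is connected. Pull back the atlas $\coprod V\to\XX$ to $\XX^A$. The result is a disjoint union of real algebraic sets
$$\{(v,\rho)\in V\times\Hom(\pi_1A,G)\ :\ \rho(\pi_1A)\text{ fixes }v\}.$$
The other terms of its nerve are locally products of these with Euclidean spaces. All of them are locally polyhedral, so Lemma~\ref{L:shape} applies.
\end{proof}

\subsection{Bivariant groups of a proper morphism}

\begin{prop}\label{P:verdier}
Let $f\colon\YY\to\ZZ=\ZZ_1\times\dots\times\ZZ_r$ be a proper representable morphism of differentiable stacks. Put $c=\dim\ZZ-\dim\YY$, and let $\ori_f$ be the relative orientation system. Then the restriction~\eqref{eq:res} is an equivalence, $H^i(f)=0$ for $i<c$, and $H^c(f)=H^0(\YY;\ori_f)$.
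\end{prop}

\begin{proof}
Suppose first that $f\colon Y\to Z=\prod Z_i$ is a proper map of manifolds. The functors $F(T)$ and $F(T\times_ZY)$ preserve colimits in each variable $T_i$, so we may restrict to compact $T_i$. Then $T\times_ZY$ is compact. By proper base change, $\bB(f;Z_1,\dots,Z_r)$ is the complex of natural maps
$$C^\bullet(T;Rf_*k|_T)\longrightarrow C^\bullet(T;k).$$
Both sides make sense for all $T_i\in\mathcal L_{/Z_i}$. They are sheaves in each variable, so maps between them are determined on compact spaces. They are the inverse images of $Rf_*k$ and $k$ from the product of the small sites of the $Z_i$ to the product of the big sites. Sheaves on the former are sheaves on $Z$, because the factors are locally compact \cite[\S7.3]{HTT}. The inverse image functor is fully faithful, since restricting back to open subsets returns the original sheaf. Verdier duality \cite[Ch.~III]{KS} now gives
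$$\bB(f;Z_1,\dots,Z_r)\simeq\RHom_Z(Rf_*k,k)\simeq C^\bullet(Y;f^!k)\simeq C^\bullet(Y;\ori_f)[-c].$$
This identification commutes with restriction. On cohomology it commutes with pullback along submersions.

In general, choose atlases of the $\ZZ_i$, and let $Z_\bullet\to\ZZ$ be the \v Cech nerve of their product. By descent for slices of $\cV$, each side of~\eqref{eq:res} is the totalization of the corresponding complexes for the maps of manifolds $\YY\times_\ZZ Z_n\to Z_n$. The first two assertions follow. The group $H^c(f)$ is the equalizer of the two maps between the groups for $n=0$ and $n=1$, which is $H^0(\YY;\ori_f)$.
\end{proof}

\begin{cor}\label{C:oriented}
A $k$-orientation of a separated differentiable stack of dimension $d$ defines an orientation $\theta$ in the sense of Definition~\ref{D:oriented}.
\end{cor}

\begin{proof}
We have $\ori_\Delta=\ori_\XX$, and this defines $\theta$. For a surjection $P\to Q$, the morphism $\XX^Q\to\XX^P$ is proper and representable, so (O1) holds. Property (O2) can be checked on atlases. There both classes are the external product of the trace map $R\Delta_*k\to k[d]$ with the identity of $k$. The flip acts by $-1$ on the normal complex of $\Delta$, which has virtual rank $d$. This gives (O3).
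\end{proof}

\section{Graph cobordisms and forests}\label{S:graphs}

\subsection{Quick review on graph field theories}

Let $\Cob_d$ be the following $\infty$-category, which is symmetric monoidal under disjoint union. An object is a pair $(A,\ell)$, where $\ell$ is a graded line and $A$ has the homotopy type of a finite complex with aspherical components. A morphism $(A,\ell)\to(B,\ell')$ is a cospan of spaces $A\to W\leftarrow B$, with $A\to W$ admissible, together with an isomorphism $\ell\cong\lambda(W,A)\otimes\ell'$. Composition is by pushout. We write $\Cob_d^+$ and $\Cob_d^u$ when the two cases must be distinguished.

\begin{defn}
A $d$-dimensional {\bf graph field theory} is a symmetric monoidal functor $\cZ\colon\Cob_d\to\cD$ extending the functor $(\emptyset,\ell)\mapsto\mathbf 1\otimes\ell$. It is called positive or unital according to the case.
\end{defn}

This is a version of the notions in~\cite{HL,Bi}. We have $\cZ(A,\ell)=\cZ(A)\otimes\ell$, and the effect of $\cZ$ on morphism spaces amounts to operations of the form~\eqref{eq:ops}.

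\subsection{Double categories}

By a \emph{double category} we mean any simplicial object $\bD_\bullet$ in $\infty$-categories; no Segal condition is imposed. Objects of $\bD_1$ are horizontal arrows and morphisms of $\bD_0$ are vertical arrows. The \emph{realization} $\|\bD\|$ is the coend of $\bD_n^{\op}\times[n]$. Thus a functor $\|\bD\|\to\cC$ is a simplicial family of functors $\bD_n^{\op}\to\Fun([n],\cC)$.

The realization is modelled by the diagonal of the bisimplicial nerve of $\bD_\bullet^{\op}$. Hence it preserves finite products. It also inverts every map which is a categorical equivalence in each fixed vertical degree.

Let $\bA_n$ be the $\infty$-category of chains $(A_0,\ell_0)\to\dots\to(A_n,\ell_n)$ of objects of $\Cob_d$, where each $A_i\to A_{i+1}$ is admissible and isomorphisms $\ell_i\cong\lambda(A_{i+1},A_i)\otimes\ell_{i+1}$ are given. Its morphisms are the maps of chains whose squares are pushouts, with compatible isomorphisms of lines.

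We will use the next lemma twice. Let $L$ be a poset in which every element has finitely many predecessors. Suppose that certain intervals $x\le y$ are called \emph{small}, including all $x\le x$, and that subintervals of small intervals are small. Let $N^sL\subset NL$ consist of the chains $x_0\le\dots\le x_n$ with $x_0\le x_n$ small.

\begin{lem}\label{L:poset}
Suppose that for all $x<y$ there is an order preserving map $r\colon(x,y]\to(x,y]$ such that $r(z)\le z$ for all $z$, and $x\le r(y)$ is small. Then $N^sL\to NL$ is a categorical equivalence.
\end{lem}

\begin{proof}
The poset $L$ is a filtered union of finite lower sets. So we may assume that $L$ is finite and argue by induction on its size. Let $x$ be minimal. Put $L'=L\setminus\{x\}$ and $U=\{z>x: x\le z\text{ small}\}$. Then
$$N^sL=N^sL'\cup_{NU}(x\star NU),\qquad NL=NL'\cup_{NL_{>x}}(x\star NL_{>x}).$$
By induction it suffices to prove that
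$$NL_{>x}\cup_{NU}(x\star NU)\longrightarrow x\star NL_{>x}$$
is inner anodyne. By \cite[2.1.2.3]{HTT} this holds if $NU\to NL_{>x}$ is left anodyne. By \cite[4.1.1.3, 4.1.3.1]{HTT} it is enough that $U_{\le y}$ be weakly contractible for each $y>x$. The inequalities $z\ge r(z)\le r(y)$ contract it.
\end{proof}

\begin{lem}\label{L:cospan}
There is a symmetric monoidal functor $\Cob_d\to\|\bA\|$ which is the identity on the horizontal and on the vertical category.
\end{lem}

This is an instance of the gluing theory of Liu and Zheng~\cite{LZ}. We include the short proof.

\begin{proof}
An $n$-simplex of $\Cob_d$ is a triangular diagram $(W_{ij})_{0\le i\le j\le n}$ of pushout squares, that is, a map to $\bA$ from a triangular double category. The diagonal of the latter is $N^sL$, where $L=\{(i,j):i\le j\}$ has the product order and $(i,j)\le(i',j')$ is small if $i'\le j$. For $x=(i,j)$, the map $r(a,b)=(\min(a,j),b)$ satisfies the hypothesis of Lemma~\ref{L:poset}. So the $n$-simplex gives a functor $L\to\|\bA\|$, which we restrict to the elements $(i,i)$. This construction is natural in $[n]$ and in the double category, and it preserves products.
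\end{proof}

\subsection{Presentations by graphs}

Graphs are finite and may have loops and multiple edges. A graph map sends vertices to vertices, and edges to edges or vertices. A \emph{collapse} is the quotient map by a set of edges containing no cycle. If $f$ and $gf$ are collapses, then so is $g$. We regard $\Gamma_1/\Gamma_0$ as a pointed graph, with a disjoint base point if $\Gamma_0$ is empty.

A map of pairs $(\Gamma_0\subset\Gamma_1)\to(\Gamma_0'\subset\Gamma_1')$ is a {\bf good square} if $\Gamma_1\sqcup_{\Gamma_0}\Gamma_0'\to\Gamma_1'$ is a collapse. Good squares are homotopy pushouts, and they compose in both directions. Let $\bG_n$ be the category of chains $\Gamma_0\subset\dots\subset\Gamma_n$ of admissible inclusions, and of maps of chains whose squares are good.

An inclusion $\Gamma_0\subset\Gamma_1$ is {\bf small} if every cycle of $\Gamma_1$ meets $\Gamma_0$. We consider the full subcategories
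$$\bF_n\subset\bG^s_n\subset\bG_n,$$
where $\bF_n$ consists of the chains of forests, and $\bG_n^s$ of the chains with $\Gamma_0\subset\Gamma_n$ small.

A {\bf presentation} of $A_\bullet\in\bA_n$ is a chain $\Gamma_\bullet\in\bG_n$ with a map $\Gamma_\bullet\to A_\bullet$ whose squares are pushouts of spaces. For $\bD=\bF,\bG^s,\bG$, let $\bD_n'$ be the $\infty$-category of all presentations $\Gamma_\bullet\to A_\bullet$ with $\Gamma_\bullet\in\bD_n$. The projection $\bD'_n\to\bA_n$ is a cocartesian fibration. For $\bD=\bG$ we denote its fibres by $\Pres(A_\bullet)$. As in~\cite{Bi}, a vertical arrow is called \emph{idle} if its image in $\bA_0$ is an equivalence.

\begin{thm}\label{T:forests}
The symmetric monoidal functor $\|\bF'\|\to\|\bA\|$ is the localization at the idle arrows.
\end{thm}

The proof passes from forests to small inclusions, then to all inclusions, and finally forgets the presentation.

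\subsection{From forests to graphs}

\begin{lem}\label{L:cut}
For $\Gamma_\bullet\in\bG_n^s$, the category $(\bF_n)_{/\Gamma_\bullet}$ is weakly contractible.
\end{lem}

\begin{proof}
Call an object $\Psi_\bullet\to\Gamma_\bullet$ \emph{strict} if it collapses no edge outside $\Psi_0$. In that case $\Gamma_i=\Psi_i\sqcup_{\Psi_0}\Gamma_0$.

For an arbitrary object, let $E$ be the set of collapsed edges outside $\Psi_0$. No path in $E$ joins two distinct vertices of $\Psi_0$. Indeed, in $\Psi_n\sqcup_{\Psi_0}\Gamma_0$ such a path would give a collapsed cycle, or a collapsed path between distinct vertices of $\Gamma_0$. Dividing by $E$ therefore gives a strict chain of forests. This construction is left adjoint to the inclusion of the strict objects.

The strict objects have an initial object. It is obtained from $\Gamma_\bullet$ by removing $\Gamma_0$ and giving a separate endpoint to each half-edge which was attached to $\Gamma_0$. These endpoints form the term of index zero. The result is a chain of forests because $\Gamma_0\subset\Gamma_n$ is small.
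\end{proof}

\begin{lem}\label{L:small}
The functor $\|(\bG^s)'\|\to\|\bG'\|$ is an equivalence.
\end{lem}

\begin{proof}
Fix a vertical degree $m$. In this degree $\bG$ is the nerve of the poset $L$ of strings $x=(x^0\to\dots\to x^m)$ of graph maps. Here $x\le y$ means that $x$ is a substring of $y$, with admissible inclusions $x^i\subset y^i$ and good squares. Similarly $\bG^s$ is $N^sL$, where $x\le y$ is small if every $x^i\subset y^i$ is small. It is enough that $x^0\subset y^0$ be small, since cycles lift along collapses.

We describe the interval $[x,y]$. Put $\Theta=y^0/x^0$. Let $E_1\subset\dots\subset E_m$ be the sets of edges collapsed by the maps $\Theta\to y^i/x^i$, with $E_m=\emptyset$ if $m=0$. They contain no cycles. An element $z\in[x,y]$ is determined by the pointed subgraph $\Xi=z^0/x^0$ of $\Theta$, because $z^i$ is the union of $x^i$ and the image of $z^0$.

Conversely, this formula associates a substring $z$ to every pointed subgraph $\Xi$. The maps $z^0\sqcup_{x^0}x^i\to z^i$ are collapses if and only if
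\begin{equation}\label{eq:convex}
\Xi\text{ meets each tree of each }E_i\text{ in a connected or empty set.}
\end{equation}
When this holds, the cancellation property of collapses shows that the squares of $x\subset z$ are good, and then that those of $z\subset y$ are good. In the positive case, admissibility means that $\Xi$ is connected. Thus $[x,y]$ is the poset of pointed subgraphs which satisfy~\eqref{eq:convex} and, in the positive case, are connected.

Define $r(\Xi)$ as follows. Keep all vertices of $\Xi$, and keep those edges of $\Xi$ which belong to $E_m$ or touch the base point. In the positive case, pass to the component of the base point. The intersection of $\Xi$ with a tree of $E_i$ is either contained in $r(\Xi)$ or disjoint from it, so $r(\Xi)$ satisfies~\eqref{eq:convex}. The map $r$ preserves order, and $r(\Xi)\subset\Xi$. If $\Xi$ is more than the base point, so is $r(\Xi)$. A cycle of $r(\Theta)$ missing the base point would lie in $E_m$, so $x\le r(y)$ is small. By Lemma~\ref{L:poset}, $N^sL\to NL$ is a categorical equivalence.

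A presentation is determined by $\Gamma_\bullet$, the map $\Gamma_0\to A_0$ and the line $\ell_0$. Hence, in vertical degree $m$, the simplicial space $\bG'$ is a left fibration over $NL$, and $(\bG^s)'$ is its restriction to $N^sL$. Pullback along a left fibration preserves categorical equivalences \cite[3.3.1.3]{HTT}. The lemma follows by realization.
\end{proof}

\subsection{Contractibility of the category of presentations}

Let $a=(a_s)$ be a finite family of points $a_s\in A_{j(s)}$. Let $\Pres(A_\bullet;a)$ be the $\infty$-category of presentations equipped with vertices $v_s\in\Gamma_{j(s)}$ and paths from their images to the $a_s$.

\begin{lem}\label{L:points}
The forgetful functor $\Pres(A_\bullet;a)\to\Pres(A_\bullet)$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
We add one point at a time. Put $\cQ=\Pres(A_\bullet;a)$, and let $V_j$ be the functor on $\cQ$ given by the vertex set of $\Gamma_j$. For $b\in A_j$, the space $|\Pres(A_\bullet;a,b)|$ is the fibre of $\colim_\cQ V_j\to A_j$ over $b$. So we must prove that
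\begin{equation}\label{eq:vertices}
\colim_\cQ V_j\longrightarrow|\cQ|\times A_j
\end{equation}
is an equivalence. For $j=0$ this holds because forgetting $b$ has a left adjoint, which adjoins an isolated vertex over $b$.

For general $j$, let $\Gamma_j^-$ be $\Gamma_j$ with the open edges of $\Gamma_0$ removed. Let $E$ be the set of graph maps $\epsilon$ from the one-edge graph $I$ to $\Gamma_j^-$. It consists of the oriented edges and the constant maps, and it is a functor on $\cQ$. We claim that $\colim V_j\to\colim E$ is an equivalence.

The target is the classifying space of the category of pairs $(\Gamma_\bullet,\epsilon)$, and evaluation at $0$ is a retraction. If $\epsilon$ is an edge $e$, subdivide it into $e_1e_2$ to obtain a presentation $\Gamma^\epsilon_\bullet$ with marked edge $e_1$. If $\epsilon$ is constant, leave the pair unchanged. This is a functor, because under a morphism of $\bG_n$ each edge outside the zeroth term has exactly one preimage edge. Collapsing $e_2$, respectively $e_1$, gives natural transformations
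$$(\Gamma_\bullet,\epsilon)\longleftarrow(\Gamma_\bullet^\epsilon,e_1)\longrightarrow(\Gamma_\bullet,\epsilon(0)).$$
They lie over $A_\bullet$ by means of linear homotopies along $e$. This proves the claim.

The graph $\Gamma_j^-$ is naturally the pushout of spaces
$$V_j\longleftarrow(E\times\partial I\ \cup\ V_j\times I)_{h\Sigma_2}\longrightarrow(E\times I)_{h\Sigma_2},$$
where $\Sigma_2$ reverses $I$. By the claim, the right arrow becomes an equivalence in the colimit over $\cQ$. Hence $\colim V_j\simeq\colim\Gamma_j^-$. Finally $A_j=A_0\sqcup_{V_0}\Gamma_j^-$, so the case $j=0$ gives $\colim\Gamma_j^-\simeq|\cQ|\times A_j$.
\end{proof}

We recall the theorem of Guirardel and Levitt \cite[\S4]{GL}. Let $G=G_1*\dots*G_p*F_m$ be the Grushko decomposition of a finitely generated group, with $F_m$ free and $p\ge1$. Consider the simplicial $G$-trees with finite quotient and trivial edge stabilizers, whose nontrivial vertex stabilizers are the conjugates of the $G_i$. Call such a tree \emph{essential} if it is minimal and has no vertex of valence two with trivial stabilizer. Their theorem is that the outer space of $G$ is contractible in the weak topology. Equivalently, its spine, the poset of essential trees ordered by equivariant collapse, is contractible. For $G=G_1$ this poset is a point.

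\begin{prop}\label{P:pres}
For every $A_\bullet\in\bA_n$, the category $\Pres(A_\bullet)$ is weakly contractible.
\end{prop}

\begin{proof}
For $n=0$ the empty graph is an initial object. We proceed by induction, in three steps.

{\bf Step 1.} For a pointed graph $\Theta$, let $H(\Theta)$ be the set of half-edges at the base point. Given $a\colon H(\Theta)\to A$, form $A\cup_a\Theta$ by cutting $\Theta$ at the base point and attaching the loose ends along $a$. A pointed collapse $\Theta\to\Theta'$ induces a map $H(\Theta')\to H(\Theta)$, by following the collapsed tree back to the base point. It then induces an equivalence $A\cup_a\Theta\to A\cup_{a'}\Theta'$. Let $\Spl(A,W)$ be the $\infty$-category of pairs $(\Theta,a)$ equipped with an equivalence $A\cup_a\Theta\simeq W$ under $A$, with pointed collapses as morphisms.

A chain $\Gamma_\bullet\in\bG_n$ is the same as its truncation at $\Gamma_{n-1}$, the pointed graph $\Theta=\Gamma_n/\Gamma_{n-1}$, and a map from $H(\Theta)$ to the vertices of $\Gamma_{n-1}$. Morphisms decompose in the same way. Therefore
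$$\Pres(A_0,\dots,A_n)\longrightarrow\Spl(A_{n-1},A_n)$$
is a cocartesian fibration with fibres $\Pres(A_0,\dots,A_{n-1};a)$. The fibres are weakly contractible by Lemma~\ref{L:points} and induction. It remains to prove that $\Spl(A,W)$ is weakly contractible when $A\to W$ is admissible.

{\bf Step 2.} This category is a product over the components of $W$, so let $W$ be connected. If $A$ is empty, then $\Spl(\emptyset,W)=\Pres(\emptyset,W)$. By Lemma~\ref{L:points} this is weakly equivalent to $\Pres(\emptyset,W;w)=\Spl(\{w\},W)$, for any $w\in W$. So we may assume that $A$ is nonempty.

Put $A'=A\times S^1\times S^1$ and $W'=W\sqcup_AA'$. Pushout along $A\to A'\to A$ exhibits $\Spl(A,W)$ as a retract of $\Spl(A',W')$. We may therefore assume that the fundamental groups $G_1,\dots,G_p$ of the components of $A$ are freely indecomposable and not cyclic. They are then the non-free factors in the Grushko decomposition of $G=\pi_1W$.

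{\bf Step 3.} Given an object of $\Spl(A,W)$, pull back the universal cover of $W$ to $A\cup_a\Theta$. The components over $A$ are contractible, because $A$ is aspherical. Crushing each of them gives a $G$-tree of the kind recalled above. Conversely, the homotopy quotient of such a tree by $G$ is $W$. The homotopy quotient of its set of \emph{special} vertices, those with nontrivial stabilizer, is $A$. The last identification is canonical, since each conjugate of a $G_i$ fixes a unique vertex. Thus $\Spl(A,W)$ is equivalent to the category of these trees and their equivariant collapses.

The minimal subtree is the convex hull of the special vertices. Projection onto it is a natural collapse, so we may restrict to minimal trees. A minimal tree is a subdivision of a unique essential tree. There is at most one collapse between two essential trees, since every vertex is a median of special vertices. We obtain a cocartesian fibration from minimal trees to the spine. Its fibre over a tree is a product of copies of $\Delta_{\mathrm{inj}}^{\op}$, one for each orbit of edges, which records the ordered set of pieces of that edge. The category $\Delta_{\mathrm{inj}}$ of nonempty finite linear orders and injections is weakly contractible, and so is the spine.
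\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:forests}]
Fix an $\infty$-category $\cC$, and let $M(\bD)$ be the space of functors $\|\bD'\|\to\cC$ which invert the idle arrows. Localizing the cocartesian fibration $\bD_n'\to\bA_n$ at its fibrewise arrows gives a left fibration $\bD_n^\flat\to\bA_n$. Its fibres are the classifying spaces of the original fibres. Thus $M(\bD)$ is the space of functors $\|\bD^\flat\|\to\cC$.

By Lemma~\ref{L:cut} and Quillen's Theorem A, we have $\bF^\flat\simeq(\bG^s)^\flat$, so $M(\bG^s)\simeq M(\bF)$. By Lemma~\ref{L:small}, $M(\bG)\simeq M(\bG^s)$. By Proposition~\ref{P:pres}, $\bG^\flat\simeq\bA$. Hence $M(\bF)$ is the space of functors $\|\bA\|\to\cC$.
\end{proof}

\section{Field theories for free and hidden loops}\label{S:TFT}

\subsection{The field theories associated to a separated stack}

\begin{thm}\label{T:main}
Let $k$ be a commutative ring and $\XX$ a $k$-oriented separated differentiable stack of dimension $d$. There are positive $d$-dimensional graph field theories $\cZ,\cZ^{\hid}\colon\Cob_d^+\to D(k)$ with
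$$\cZ(A)=C_\bullet\big(\Map(A,\XX);k\big),\qquad\cZ^{\hid}(A)=C_\bullet(\XX^A;k),$$
and a symmetric monoidal transformation $\Phi\colon\cZ^{\hid}\to\cZ$, induced by the maps $\XX^A\to X^A$. In both theories the cospans $A=A\leftarrow B$ act by restriction, and the attachment of an edge acts by the Gysin map of the diagonal.
\end{thm}

\begin{cor}\label{C:TCFT}
The complexes $C_\bullet(\LXX)$ and $C_\bullet(\XX)$ are the values on the circle and on the interval of a $d$-dimensional open-closed topological conformal field theory. It is defined on the surfaces in which every component has some incoming boundary and some outgoing or free boundary. The same holds with $\IXX$ in place of $\LXX$, and $\IXX\to\LXX$ induces a morphism of theories.

In particular $H_{\bullet+d}(\IXX)\to H_{\bullet+d}(\LXX)$ is a morphism of non-unital BV-algebras. Over a field, $H_\bullet(\IXX)\to H_\bullet(\LXX)$ is a morphism of homological conformal field theories with positive boundaries. If $\XX$ is oriented in the sense of~\cite{BGNX}, the products, the coproducts and the BV operator of $\LXX$ are those of~\cite{BGNX}, up to sign conventions.
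\end{cor}

\begin{thm}\label{T:unit}
For $\XX$ as in Theorem~\ref{T:main}, the following are equivalent.
\begin{enumerate}
\item The theory $\cZ$ extends to $\Cob^u_d$.
\item The loop product on $H_\bullet(\LXX;k)$ has a unit.
\item The coarse space of $\XX$ is compact, and every stabilizer is finite, of order invertible in $k$.
\end{enumerate}
In this case $\cZ^{\hid}$ and $\Phi$ extend as well.
\end{thm}

\begin{rmk}\label{R:counit}
The disc cannot be added as a cobordism $S^1\to\emptyset$ when $d>0$ and $\XX$ is nonempty. It would be a counit for the coproduct, but the coproduct has degree $-d$ and so vanishes on $H_0(\LXX)$.
\end{rmk}

\subsection{Construction of the operations}

We return to the general setting of Section~\ref{S:biv}. For a morphism $\XX\to\YY$ in $\cV$ and a map $P\to A$ from a finite set, put
$$T_\YY(P,A)=\XX^P\times_{\YY^P}\YY^A.$$

\begin{prop}\label{P:general}
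Let $\XX\in\cV$ be oriented of dimension $d$. Let $\XX\to\YY$ be a morphism such that all the maps $F(T_\YY(P,A))\to F(\YY^A)$ are equivalences. Then $A\mapsto F(\YY^A)$ extends to a graph field theory, naturally in $\YY$. The attachment of an edge with endpoints $P\to A$ acts by $\theta$, evaluated on $T_\YY(P,A)$. This holds in both the positive and the unital case.
\end{prop}

\begin{proof}
{\bf Step 1: a fibration.} Let $\cU$ be the $\infty$-category of spans of arrows of $\cV$ whose backward leg is a cartesian square. The target functor $\cU\to\Span(\cV)$ is a cocartesian fibration with fibres $\cV_{/Z}$ \cite[\S3]{HHLN}. Transport along $Z\leftarrow Y\to Z'$ sends $T$ to $T\times_ZY$. Products of cocartesian edges are cocartesian, so $\cU^\otimes\to\Span(\cV)^\otimes$ is also a cocartesian fibration.

Let $\bT\subset\bA$ be the full double subcategory of finite sets with lines. The functor $P\mapsto\XX^P$ takes pushout squares to cartesian squares. It therefore induces a symmetric monoidal functor $\|\bT\|\to\Span(\cV)$. Let $K$ be the diagonal of the nerves of the categories $(\bT_n^{\op})^\otimes$. This simplicial set over $\Fin_*$ is a model of $\|\bT\|^\otimes$. Let $\cE\to K$ be the pullback of $\cU^\otimes$.

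{\bf Step 2: coherence.} We construct a functor $\widetilde F\colon\cE\to\cD^\otimes$ over $\Fin_*$. A vertex $x$ of $K$ is a list $(P_i,\ell_i)_{i\le r}$, and $\cE_x=\prod\cV_{/\XX^{P_i}}$. We put
$$\widetilde F_x(T_1,\dots,T_r)=\big(F(T_i)\otimes\ell_i\big)_{i\le r}.$$
Since $F$ is symmetric monoidal, this defines $\widetilde F$ over the vertical part $(\bT_0^{\op})^\otimes\subset K$.

Since $\cE\to K$ is cocartesian, functors $\cE\to\cD^\otimes$ over $\Fin_*$ are the sections of an inner fibration over $K$, the relative functor category \cite[\S B.4]{HA}. Over an edge $e\colon x\to y$, the space of lifts from $\widetilde F_x$ to $\widetilde F_y$ is the space $N_e$ of natural transformations $\widetilde F_x\to\widetilde F_y\circ e_!$ which cover the image of $e$ in $\Fin_*$.

Let this image be $\alpha\colon\langle r\rangle\to\langle s\rangle$. The edge $e$ determines horizontal arrows $\pi_i\colon P_i\to Q_i$, followed by a vertical arrow. For $1\le j\le s$, let $\pi^j\colon P^j\to Q^j$ be the disjoint union of the $\pi_i$ with $\alpha(i)=j$. Then
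$$N_e=\prod_j\Map\Big(\lambda(Q^j,P^j)\otimes k,\ \bB\big(\pi^j;(\XX^{P_i})_{\alpha(i)=j}\big)\Big).$$
By (O1) this space is discrete. We lift $e$ by the restrictions of the classes $\theta_{\pi^j}$. On vertical edges this agrees with the lift already chosen. By Lemma~\ref{L:classes} the lifts compose correctly up to homotopy, so they extend over the $2$-simplices. The obstruction to extending over a simplex of dimension $n\ge3$ lies in $\pi_{n-2}N_e$, where $e$ is its long edge. This group vanishes, so $\widetilde F$ exists.

The edges which are cocartesian over $\Fin_*$ come from the vertical part, so $\widetilde F$ preserves them. We have obtained a symmetric monoidal functor
$$\widetilde F\colon\|\bT\|\times_{\Span(\cV)}\cU\longrightarrow\cD.$$

{\bf Step 3: descent.} Let $\Gamma\to(A,\ell)$ be an object of $\bF_0'$, and put $P=\pi_0\Gamma\simeq\Gamma$. We associate to it the object $(P,\ell)$ of $\bT$ and the arrow $T_\YY(P,A)\to\XX^P$. If $W=A\sqcup_PQ$, then
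$$T_\YY(Q,W)=T_\YY(P,A)\times_{\XX^P}\XX^Q.$$
Thus horizontal arrows go to cartesian squares in $\cV$, and squares go to cartesian squares of arrows. Disjoint unions go to products. We get a symmetric monoidal functor
$$\|\bF'\|\longrightarrow\|\bT\|\times_{\Span(\cV)}\cU\stackrel{\widetilde F}\longrightarrow\cD,$$
natural in $\YY$. By hypothesis, its restriction to the vertical category is equivalent to $F(\YY^A)\otimes\ell$. Hence it inverts idle arrows. These are closed under disjoint union. By Theorem~\ref{T:forests} and \cite[\S4.1.7]{HA}, the functor descends to a symmetric monoidal functor on $\|\bA\|$. We compose it with the functor of Lemma~\ref{L:cospan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\cV$, $\cD$ and $F$ as in Section~\ref{S:stacks}. The stack $\XX$ is oriented by Corollary~\ref{C:oriented}. The hypothesis of Proposition~\ref{P:general} is trivial for $\YY=\XX$. It holds for $\YY=X$ by Lemma~\ref{L:shape}. This gives $\cZ^{\hid}$ and $\cZ$, and naturality gives $\Phi$. By Lemmas~\ref{L:shape} and~\ref{L:hidden}, the values are the stated objects of the full subcategory $D(k)\subset\cD$.
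\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:TCFT}]
The surfaces in question are obtained, up to homotopy, by attaching edges to their incoming boundary. Passing to underlying cospans, as in~\cite{HL,Bi}, maps their cobordism category to $\Cob^+$. The line $\lambda$ restricts to the usual determinant twist. This gives the two theories. The surfaces of genus zero with one output give the BV structures.

Suppose that $\XX$ is oriented in the sense of~\cite{BGNX}. Its diagonal factors through a closed embedding into the disc bundle of an oriented vector bundle $\EE$, so it is proper. The orientation class of~\cite{BGNX} lies in
$$H^{d+\mathrm{rk}\,\EE}(\EE,\EE-\XX)=H^d(\XX;\Delta^!k),$$
and it trivializes $\ori_\XX$. Let $T\subset\mathbb R^N$ be compact, with a map to $\XX^2$. Their Gysin map multiplies $H^{N-\bullet}(\mathbb R^N,\mathbb R^N-T)=H_\bullet F(T)$ by the pullback of this class. By the proof of Proposition~\ref{P:verdier}, this is our $\theta$ evaluated on $T$. Naturality of $\theta$ along $\Map(A,\XX)\to T_X(P,A)$ then identifies the Gysin maps on mapping stacks.

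The two pairs of pants are equivalent, as cospans, to two circles joined by an edge and to a circle with a chord. So they act by the product and the coproduct of~\cite{BGNX}, for free and for hidden loops. The family of cylinders acts by rotation of loops, which gives their BV operator.
\end{proof}

\subsection{Units}

We first make a local computation. Let $x$ be a point of $\XX$, with chart $[V/G]$ and orbit $\OO_x=[0/G]$. Evaluating $\theta$ on $\XX\times\{x\}\to\XX^2$ gives a map $x^!\colon H_d(\XX)\to k$. The fibre product of $\XX-\OO_x$ and $x$ is empty. So $x^!$ factors, compatibly with excision, through
\begin{equation}\label{eq:local}
H_d(\XX,\XX-\OO_x)=H_d^G(V,V-0)=H_{-\dim G}(BG;\ori_V).
\end{equation}
This group vanishes unless $G$ is finite. In that case it is generated by the image $\mu_x$ of the orientation class of $(V,V-0)$. The fibre product $V\times_\XX x$ consists of $|G|$ points, and $G$ preserves the $k$-orientation. Hence
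\begin{equation}\label{eq:order}
x^!\mu_x=\pm|G|,
\end{equation}
with a sign depending only on $d$.

\begin{proof}[Proof of Theorem~\ref{T:unit}]
If (1) holds, the disc $\emptyset\to S^1$ gives a unit, which proves (2).

Assume (2). Evaluation $H_\bullet(\LXX)\to H_\bullet(\XX)$ is onto, and it takes the loop product to the product defined by $\theta$. So the latter has a unit $u\in H_d(\XX)$. The product of $u$ with the class of a point $x$ is $x^!(u)[x]$. Therefore $x^!u=\pm1$ for all $x$. By~\eqref{eq:local} and~\eqref{eq:order}, every stabilizer is finite of invertible order. The class $u$ comes from an open substack whose image in the coarse space is relatively compact. Since $x^!u=0$ for $x$ outside this substack, the coarse space is compact.

Assume (3). The coarse space $Y$ is a compact polyhedron of dimension $d$ \cite{MP}. The map $C_\bullet(\XX)\to C_\bullet(Y)$ is an equivalence, because the stabilizers are $k$-acyclic. Thus $C_\bullet(\XX)$ is represented by a finite free complex in homological degrees $0,\dots,d$. For any map $\pi\colon P\to Q$ it follows that
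$$\bB(\pi)\simeq\bB\big(P\to\pi(P)\big)\otimes C_\bullet(\XX)^{\otimes(Q\setminus\pi(P))},$$
and likewise in several variables. Hence (O1) holds for all $\pi$.

In a chart $V/G$, the image of $[V]/|G|$ is a locally finite $d$-cycle. Its local class at a point $x$ with stabilizer $G_x$ is $\mu_x/|G_x|$. These cycles therefore glue to a class $u\in H_d(Y)$. By~\eqref{eq:order}, the class $\theta\circ(\id\otimes u)\in H^0(\id_\XX)=H^0(\XX;k)$ is the constant $\pm1$. After adjusting the sign, $u$ is a fundamental class. The unital case of Proposition~\ref{P:general} gives (1) and the last assertion. The resulting theories extend the positive ones, since the functor $\widetilde F$ is unique by the discreteness of the spaces $N_e$.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Quotient stacks and gerbes}

Theorem~\ref{T:main} applies to all oriented manifolds and orbifolds, compact or not. It also applies to $[M/G]$ for any proper action of a Lie group which preserves orientations of $M$ and of the Lie algebra. No finiteness of orbit types is needed.

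\begin{ex}\label{E:gerbe}
Let $\XX$ be the $U(1)$-gerbe over $S^3$ whose class generates $H^3(S^3;\mathbb Z)$. It is a separated $\mathbb Z$-oriented stack of dimension $2$, so Theorem~\ref{T:main} applies.

Its diagonal is not normally nonsingular, by the familiar obstruction to twisted vector bundles. Suppose that $\XX$ embeds, over its diagonal, in a vector bundle $\EE$ on $\XX^2$. Then $U(1)$ embeds equivariantly in the fibre of $\EE$ at a point $(x,x)$. So the restriction of $\EE\otimes\mathbb C$ to $\XX\times\{x\}$ has a summand of some weight $n\ne0$ and rank $r>0$. Its determinant trivializes the $nr$-th power of the gerbe, which is impossible.
\end{ex}

\begin{ex}\label{E:nonsep}
Let $G$ be an infinite discrete group. The stack $[*/G]$ is oriented of dimension $0$, but it is not separated. The fibre of its diagonal is $G$. A natural Gysin map of degree $0$ would send the class of a point to an element of $H_0(G;k)=k[G]$ invariant under translation. The only such element is zero.
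\end{ex}

\subsection{Gorenstein spaces}

Let $k$ be a field and $X$ a simply connected space whose homology has finite type. It is \emph{Gorenstein} of dimension $d$ if $\RHom_{C^\bullet X}(k,C^\bullet X)\simeq k[-d]$. By~\cite{FHT} this is equivalent to $\RHom_{C_\bullet\Omega X}(k,C_\bullet\Omega X)\simeq k[-d]$. F\'elix and Thomas~\cite{FT} defined a loop product and coproduct for such spaces. Naito~\cite{Na} asked whether they form a two-dimensional field theory, and obtained a Frobenius algebra over $\mathbb Q$.

\begin{thm}\label{T:gorenstein}
Let $X$ be a Gorenstein space of dimension $d$ over any field $k$. Then $A\mapsto C_\bullet(X^A;k)$ is a positive $d$-dimensional graph field theory, in which edges act by a generator of $H^d(\Delta)\cong k$. In particular $C_\bullet(\mathrm LX;k)$ is the closed sector of an open-closed theory as in Corollary~\ref{C:TCFT}.
\end{thm}

\begin{proof}
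Let $\cV$ be the $\infty$-category of spaces and $F=C_\bullet$. By Proposition~\ref{P:general}, with $\YY=X$, it suffices to orient $X$.

A functor on $\cV_{/Z}$ which preserves colimits is determined on points. Hence $\bB(f)=\lim_{z\in Z}C_\bullet(f^{-1}z)$, in any number of variables. So the restrictions are equivalences, and (O2) holds for every class $\theta$.

Let $\pi\colon P\to Q$ be a surjection with section $s$. The fibre of $X^Q\to X^P$ at $(x_p)$ is the product, over $p\notin s(Q)$, of the path spaces $\Omega(x_{s\pi p},x_p)$. The Gorenstein condition says that $\lim_{y\in X}C_\bullet\Omega(x,y)\simeq k[-d]$. This limit commutes with tensoring by a bounded below complex of finite type, because that tensor product is a product of shifts. Taking the limits over the $x_p$ one at a time gives
$$\bB(\pi)\simeq C^\bullet(X^Q)\big[-d(|P|-|Q|)\big].$$
This proves (O1). Choose a generator $\theta$ of $H^d(\Delta)$. The same computation shows that $\theta_{14}\theta_{13}\theta_{12}$ generates $H^{3d}(X\to X^4)\cong k$.

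The flip takes $\theta$ to $\varepsilon\theta$ for some $\varepsilon\in k^\times$. The exchange rule (b) in the proof of Lemma~\ref{L:classes} uses only (O1) and (O2). It shows that $\gamma=\theta_{13}\theta_{34}\theta_{12}$ is also a generator, and that the permutation $(13)(24)$ takes $\gamma$ to
$$\theta_{31}\theta_{12}\theta_{34}=(-1)^d\varepsilon\,\gamma.$$
This permutation is a commutator in $\Sigma_4$, so it acts trivially on a line. Hence $\varepsilon=(-1)^d$, which is (O3).
\end{proof}

\end{document}
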